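\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathbb{F}_3}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Cotor}{\operatorname{Cotor}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[Noncollapsing of the Rothenberg--Steenrod spectral sequence]
{A short proof of the noncollapsing of the mod 3 Rothenberg--Steenrod spectral sequence for $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kameko and Mimura that the mod $3$ Rothenberg--Steenrod spectral sequence for the exceptional Lie group $E_8$ does not collapse at the $E_2$--level. Neither the $E_2$--term nor a ring of invariants has to be computed.
\end{abstract}

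\maketitle

\section{Introduction}

The Rothenberg--Steenrod spectral sequence \cite{RS} leads from the cohomology of a connected compact Lie group $G$ to that of its classifying space. With coefficients in $\F$, which we use throughout, it is a first quadrant spectral sequence of algebras with
\[
E_2=\Cotor_{H^*G}(\F,\F)=\Ext_{H_*G}(\F,\F),\qquad E_\infty=\gr H^*BG .
\]
Kameko and Mimura \cite{KM} discovered that it has a nonzero differential when $G=E_8$. Our purpose is to give a simpler proof of their result.

\begin{Theorem}\label{main}
For the compact exceptional Lie group $E_8$, the mod $3$ Rothenberg--Steenrod spectral sequence does not collapse at the $E_2$--level.
\end{Theorem}

The proof in \cite{KM} rests on two long computations. One is that of the cotorsion product, by Mimura and Sambe \cite{MS}. The other is that of the Weyl group of a nontoral elementary abelian $3$--subgroup of rank $5$, by Andersen, Grodal, M\o ller and Viruel \cite{AGMV}. Kameko and Mimura determine the ring of invariants of this Weyl group. Using the finiteness of $H^*BG$ over $H^*BU(n)$, they deduce that $H^*BE_8$ needs a generator of higher degree than the cotorsion product does.

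We keep their idea of comparing degrees by means of a subgroup of rank $5$, but use none of these four results. We read off a degree bound for the cotorsion product from the algebra $H^*E_8$ alone, without knowing its coproduct. In place of the Weyl group we write down four conjugations, and in place of invariant theory we count the roots of a polynomial in one variable.

Some of the devices come from other work. Kameko \cite{K2} studied $H^*BE_8$ by restricting Chern classes to a subgroup of order $3$. In \cite{K1} he applied to classifying spaces the cohomology of $\mathbb{Z}/p$ acting on a polynomial algebra. The use of $p$-th powers in Section~\ref{cotor} is a familiar way to prove finite generation; for restricted Lie superalgebras see Drupieski \cite{D}. The description of the $E_8$ lattice by the tetracode is classical \cite{CS}.

In Section~\ref{cotor}, we show that the cotorsion product is finite over the subalgebra generated in degrees at most $144$. In Section~\ref{subgroup}, we find a subgroup of order $3$ on which all classes of positive degree less than $162$ are nilpotent. In Section~\ref{end}, we deduce Theorem~\ref{main} from $144<162$.

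\section{The cotorsion product}\label{cotor}

In this section, the degree of an element of an Ext group is its total degree. For a graded Hopf algebra $A$ and an $A$--module $M$, we write $H^*(A;M)=\Ext_A(\F,M)$ and $H^*(A)=H^*(A;\F)$.

Let us call a graded algebra \emph{small} if it is a finitely generated module over the subalgebra generated by its elements of degree at most $144$. If a graded algebra $B$ has a multiplicative filtration which is finite in each degree, then
\begin{equation}\label{lift}
\gr B\ \text{is small}\quad\Longrightarrow\quad B\ \text{is small},
\end{equation}
as one sees by lifting the algebra and module generators and using induction on the filtration.

From now on, $A$ is the Pontrjagin algebra $H_*E_8$.

\begin{Proposition}\label{small}
The algebra $\Cotor_{H^*E_8}(\F,\F)=H^*(A)$ is small.
\end{Proposition}

We recall two classical facts. Firstly, by Araki \cite{A}, there is an isomorphism of algebras
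\begin{equation}\label{araki}
H^*E_8\cong\F[x_8,x_{20}]/(x_8^3,x_{20}^3)\otimes
\Lambda(x_3,x_7,x_{15},x_{19},x_{27},x_{35},x_{39},x_{47}),
\end{equation}
with $\deg x_i=i$. Secondly, consider a connected graded commutative Hopf algebra of finite type over $\mathbb{F}_p$ in which all elements of positive degree have zero $p$-th power. By Milnor and Moore \cite[Proposition 4.20]{MM}, its primitives inject into its indecomposables; equivalently, its dual is generated by primitive elements.

\begin{proof}[Proof of Proposition~\ref{small}]
\textbf{Step 1.} We describe $A$. By the two facts above, $A$ is generated by its primitive elements. These are dual to the indecomposables of $H^*E_8$, so they have a basis $\{e_i\}$ in the degrees listed in \eqref{araki}. Let $L$ be the span of the eight $e_i$ of odd degree. All eight degrees are congruent to $3$ mod $4$.

Graded commutators of primitive elements are primitive, and so are cubes of primitive elements of even degree. The only even degrees containing nonzero primitive elements are $8$ and $20$. Hence
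\[
[L,L]=0,\qquad [e_8,L]\subset L,\qquad [e_{20},L]\subset L,\qquad
[e_8,e_{20}]=e_8^3=e_{20}^3=0 .
\]
These relations reduce any product to a combination of ordered monomials, with exponents at most $1$ on the odd generators and at most $2$ on $e_8,e_{20}$. There are $2^8\cdot3^2=\dim A$ such monomials, so they form a basis. Thus $L$ generates an exterior algebra $\Lambda$, which is a normal Hopf subalgebra of $A$ with quotient
\[
P=\F[e_8,e_{20}]/(e_8^3,e_{20}^3).
\]
The relations also preserve the number of factors from $L$. This number therefore defines a second grading on $A$, which we call the weight.

\textbf{Step 2.} We pass from $A$ to $P$. The cohomology of $\Lambda$ is the polynomial algebra on the dual of $L$,
\[
S=H^*(\Lambda)=\F[y_4,y_8,y_{16},y_{20},y_{28},y_{36},y_{40},y_{48}],
\]
where $y_i\in H^1(\Lambda)$ has degree $i$ and weight $1$. The Cartan--Eilenberg spectral sequence \cite[Chapter XVI]{CE} of the extension $\Lambda\to A\to P$ of cocommutative Hopf algebras is a spectral sequence of algebras
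\[
H^i(P;H^j(\Lambda))\Longrightarrow H^{i+j}(A).
\]
Since $P$ has weight $0$, the $j$-th row has weight $j$. The differentials preserve the weight and change the row, so they vanish. Hence $\gr H^*(A)=H^*(P;S)$. By \eqref{lift}, it remains to show that $H^*(P;S)$ is small.

\textbf{Step 3.} The primitive elements $e_8,e_{20}$ act on $S$ as derivations which lower the degree. In particular, they annihilate the subalgebra
\[
R=\F[y_4^3,y_8^3,\dots,y_{48}^3]
\]
and act $R$--linearly on $S$. The cohomology of the truncated polynomial algebra $P$ is $\Lambda(u_9,u_{21})\otimes\F[v_{26},v_{62}]$, with subscripts giving degrees. So
\[
N=H^*(P;R)=H^*(P)\otimes R
\]
is a Noetherian algebra generated in degrees at most $3\cdot48=144$.

The $R$--module $S$ is free on the finitely many monomials in the $y_i$ with all exponents at most $2$. Let $F_k$ be the $R$--span of those of degree at most $k$. It contains every element of $S$ of degree at most $k$, so $e_8$ and $e_{20}$ map $F_k$ into $F_{k-1}$. Thus $F_k/F_{k-1}$ is a finitely generated free $R$--module with trivial $P$--action, and $H^*(P;F_k/F_{k-1})$ is a finitely generated free $N$--module. By the long exact sequences and induction on $k$, each $H^*(P;F_k)$ is a finitely generated $N$--module. Since $F_k=S$ for large $k$, the algebra $H^*(P;S)$ is finite over the image of $N$, and so it is small.
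\end{proof}

\section{Elementary abelian $3$--subgroups}\label{subgroup}

In this section, we restrict classes of $H^*BE_8$ to elementary abelian $3$--groups. Modulo nilpotent elements, the cohomology of $(\mathbb{Z}/3)^k$ is the polynomial algebra on the Bocksteins of the $k$ coordinate functions. So a subgroup $\mu\subset E_8$ of order $3$ gives a homomorphism of graded algebras
\[
r_\mu\colon H^*BE_8\longrightarrow H^*B\mu/\sqrt0=\F[t],\qquad \deg t=2 .
\]

\begin{Proposition}\label{gap}
There is a subgroup $\mu\subset E_8$ of order $3$ such that $r_\mu$ vanishes on $H^dBE_8$ for $0<d<162$.
\end{Proposition}

To prove this, we recall the subgroup of type $A_2^4$ of $E_8$. Put $\omega=e^{2\pi i/3}$, and identify $\F$ with the center of $SU(3)$ by $k\mapsto\omega^k$. The tetracode is the subgroup $K$ of the center $\F^4$ of $SU(3)^4$ whose nonzero elements are
\[
\pm(0,1,1,1),\quad \pm(1,0,-1,1),\quad \pm(1,-1,1,0),\quad \pm(1,1,0,-1).
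\]
It is preserved by the permutation $\sigma(g_0,g_1,g_2,g_3)=(g_0,g_2,g_3,g_1)$.

\begin{Lemma}\label{tetra}
The group $H=SU(3)^4/K$ embeds in $E_8$ in such a way that $\sigma$ acts on $H$ as conjugation by an element $n\in E_8$.
\end{Lemma}

\begin{proof}
Write the maximal torus of $SU(3)$ as $\mathbb{R}^2/Q$, where $Q$ is the $A_2$ lattice, so that the center is $Q^*/Q$. Let $\Gamma\subset(Q^*)^4$ be the inverse image of $K$. A vector of $Q^*\setminus Q$ has squared length in $\frac23+2\mathbb{Z}$, and each nonzero element of $K$ has three nonzero entries. So $\Gamma$ is an even lattice of rank $8$ and determinant $3^4/9^2=1$, that is, the $E_8$ lattice.

We may therefore take $T=\mathbb{R}^8/\Gamma$ as a maximal torus of $E_8$. The roots are the vectors of $\Gamma$ of squared length $2$, and the Weyl group is the full isometry group of $\Gamma$; see \cite[Chapter 4]{CS}. The roots lying in $Q^4$ form a closed subsystem of type $A_2^4$. The corresponding connected subgroup containing $T$ is the quotient of $SU(3)^4$ by $\Gamma/Q^4=K$, which is $H$.

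Since $\sigma$ is an isometry of $\Gamma$ preserving this subsystem, there is an element $n$ which normalizes $T$ and $H$ and acts on $T$ as $\sigma$. Two automorphisms of $H$ which preserve $T$ and agree on it differ by conjugation by an element of $T$. Indeed, they differ by a scalar of modulus one on each simple root space, and the simple roots take arbitrary such values on $T$. So we obtain the lemma after multiplying $n$ by an element of $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gap}]
We write elements of $H$ as $[g_0,g_1,g_2,g_3]$. By the definition of $K$, we have $[1,\omega,\omega,\omega]=1$, and
\[
z=[\omega,1,1,1]=[1,1,\omega,\omega^{-1}]
\]
has order $3$. Let $\mu=\langle z\rangle$. In $SU(3)$, let $a=\mathrm{diag}(1,\omega,\omega^2)$ and let $b$ be the cyclic permutation matrix with $ba=\omega ab$. Put
\[
\begin{array}{ll}
a_1=[a,1,1,1],\qquad & b_1=[b,1,1,1],\\[2pt]
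a_2=[1,a,a,a], & b_2=[1,1,b,b^{-1}],\\[2pt]
a_3=[1,b,b,b], & b_3=[1,1,a^{-1},a],\\[2pt]
a_4=[1,1,1,\omega], & b_4=n .
\end{array}
\]
The elements $z,a_1,\dots,a_4$ have cube $1$ and commute; for the pair $a_2,a_3$ this is the relation $[1,\omega,\omega,\omega]=1$. So they define a homomorphism
\[
\rho\colon(\mathbb{Z}/3)^5\to E_8,\qquad
\rho(m_0,\dots,m_4)=z^{m_0}a_1^{m_1}\cdots a_4^{m_4}.
\]
Each $b_i$ commutes with $z$ and with $a_j$ for $j\ne i$. For $i=1,2,3,4$, the element $b_ia_ib_i^{-1}$ equals
\[
[\omega a,1,1,1],\quad [1,a,\omega a,\omega^{-1}a],\quad
[1,b,\omega b,\omega^{-1}b],\quad [1,1,\omega,1],
\]
respectively, which is $za_i$ in every case. Hence conjugating $\rho$ by $b_i$ amounts to replacing $m_0$ by $m_0+m_i$.

Let $x\in H^dBE_8$ with $0<d<162$. Modulo nilpotent elements, $B\rho^*x$ is a homogeneous polynomial
\[
f(t,s)\in\F[t,s_1,\dots,s_4],
\]
where $t,s_1,\dots,s_4$ are the Bocksteins of $m_0,\dots,m_4$. Inner automorphisms act trivially on $H^*BE_8$, so $f$ is invariant under each substitution $t\mapsto t+s_i$. Regard $f(t,s)-f(0,s)$ as a polynomial in $t$ over the integral domain $\F[s_1,\dots,s_4]$. All $81$ linear combinations of $s_1,\dots,s_4$ are roots of it, and its degree in $t$ is at most $d/2<81$. Hence it is zero. Since $d>0$, we conclude that
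\[
r_\mu(x)=f(t,0)=f(0,0)=0. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{end}

Let $\mu$ be as in Proposition~\ref{gap}. The complexified adjoint representation of $E_8$ is faithful, so its restriction to $\mu$ is a sum of characters, not all trivial. Thus $r_\mu$ maps its total Chern class to a product $\prod_j(1+k_jt)$ with $k_j\in\F$ not all zero. The image of $r_\mu$ contains this nonconstant polynomial and all its powers, so it is infinite dimensional.

Suppose that the spectral sequence collapses at the $E_2$--level. Then $\gr H^*BE_8$ is small by Proposition~\ref{small}, and so $H^*BE_8$ is small by \eqref{lift}. That is, $H^*BE_8$ is a finitely generated module over the subalgebra generated in degrees at most $144$. By Proposition~\ref{gap}, $r_\mu$ maps this subalgebra to the constants. The image of $r_\mu$ is then finite dimensional. This contradiction proves Theorem~\ref{main}. \qed

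\begin{Remark}
The argument of \cite{KM} also shows that $H^*BE_8$ needs a generator of degree at least $324$. We can recover this as follows. The product $\Pi$ of the $81$ linear forms $t+\lambda$, with $\lambda$ in the span of $s_1,\dots,s_4$, is monic in $t$ and invariant under the substitutions $t\mapsto t+s_i$. So division of an invariant by $\Pi$ gives an invariant quotient and an invariant remainder. The remainder does not involve $t$, by the count of roots above. By induction, every invariant lies in $\F[\Pi,s_1,\dots,s_4]$, and hence the image of $r_\mu$ lies in $\F[t^{81}]$. Since $-1$ belongs to the Weyl group of $E_8$, the element $z$ is conjugate to $z^{-1}$, so the image lies in $\F[t^{162}]$. The adjoint representation has dimension $248$, so the only Chern class of positive degree on which $r_\mu$ can be nonzero is $c_{162}$. Therefore $r_\mu(c_{162})\neq0$, and $c_{162}\in H^{324}BE_8$ is indecomposable. The nontriviality of this class is due to Kameko \cite{K2}.
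\end{Remark}

\end{document}
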